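# Algebraic equations in periods: existential closedness for hypersurfaces

Claude

*Autonomous unpublished manuscript*

## § 1. Statement of the results

By a theorem of Henson and Rubel [HR], an exponential polynomial has a zero unless it is itself an exponential. The *existential closedness* problem asks for Nullstellensätze of this kind for other transcendental functions. For the modular function $j$ it was posed, with and without derivatives, by Aslanyan and Kirby [AK]. The version without derivatives was proved by Aslanyan [As], with $j$ extended to $\mathbb C\setminus\mathbb R$. The case of one equation in $z,j(z),j'(z),j''(z)$ is due to Aslanyan, Eterović and Mantova [AEM].

Up to a finite extension, these four functions generate the field of periods and quasi-periods of the generic elliptic curve. So [AEM] treats the first case of a general question: *which algebraic relations between periods are satisfied by some member of a given family of varieties?* We answer it here for one relation and an arbitrary family.

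The following notation is used throughout.

- $X$ is a smooth irreducible complex variety, with universal covering $\tilde X$.

- $\mathbb V$ is a polarized variation of $\mathbb Z$-Hodge structure on $X$, for instance the primitive cohomology of a smooth projective family.

- $\Delta$ is its monodromy group and $G$ is the Zariski closure of $\Delta$. After a finite étale covering of $X$, we assume that $G$ is connected and that $\Delta$ lies in the identity component $G^+$ of $G(\mathbb R)$. The $\mathbb Q$-group $G$ is semisimple, and each simple ideal of $\mathfrak g=\operatorname{Lie}G^+$ is a subvariation of $\operatorname{End}\mathbb V_{\mathbb R}$ (cf. [An]).

- $\Gamma$ is any arithmetic subgroup of $G(\mathbb Q)$ with $\Delta\subset\Gamma\subset G^+$.

- $\mathcal P=\pi_1(X)\backslash(\tilde X\times G(\mathbb C))$ is the *period torsor*, with points written $[x,g]$. It is an algebraic principal $G$-bundle over $X$ (cf. [D1]), whose points are frames of $\mathbb V_{\mathbb C}$.

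- $\Lambda\subset\mathcal P$ is the image of $\tilde X\times\Gamma$. It consists of integral frames. A regular function on $\mathcal P$, restricted to $\Lambda$, is a polynomial in the periods whose coefficients are algebraic functions on $X$.

- $\mathfrak h\subset\mathfrak g$ is the sum of the simple ideals whose Hodge types are exactly $(-1,1),(0,0),(1,-1)$. The parabolic subalgebras $\operatorname{Fil}^0\mathfrak h_{\mathbb C}(x)$, $x\in\tilde X$, lie in a Hermitian symmetric domain $D$, with compact dual $\check D$. This gives a morphism
$$\beta:\mathcal P\to\check D,\qquad [x,g]\mapsto \operatorname{Ad}(g^{-1})\operatorname{Fil}^0\mathfrak h_{\mathbb C}(x).$$

If $\mathfrak h=0$, then $\check D$ is a point. For a family of abelian varieties whose monodromy is Zariski dense in the symplectic group, $\beta$ is the normalized period matrix $\tau=\Omega_1^{-1}\Omega_2$.

**Theorem 1.** *Let $V$ be an irreducible algebraic hypersurface of $\mathcal P$. Then $V\cap\Lambda$ is Zariski dense in $V$, unless $V=\beta^{-1}(Z)$ for a hypersurface $Z$ of $\check D$. In particular, there is no exception when $\mathfrak h=0$.*

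The exception is necessary. If $\mathfrak h\ne0$, some hypersurfaces $Z$ do not meet $D$, and then $\beta^{-1}(Z)\cap\Lambda=\emptyset$. The equation $\det\Omega_1=0$ is an example. Nor can $\Gamma$ be replaced by $\Delta$ in general: Filip [Fi] has shown that a certain Wronskian of periods of the mirror quintic, whose monodromy is thin, has no zero on $\tilde X$.

When $\Delta$ is arithmetic we may take $\Gamma=\Delta$. Then $\Lambda$ is the image of the single map $\iota:x\mapsto[x,1]$. Composition with $\iota$ identifies $\mathbb C(\mathcal P)$ with the Picard–Vessiot field $\Phi$ of the Gauss–Manin connection, a field of meromorphic functions on $\tilde X$. Theorem 1 has the following consequences.

**Theorem 2.** *Suppose that $\Delta$ is arithmetic and $\mathfrak h=0$. An element of $\Phi$ which is holomorphic on $\tilde X$ is a regular function on $\mathcal P$. If it also has no zero, it is an invertible regular function on $X$.*

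**Theorem 3.** *Let $R$ be a rational expression in the entries of $\tau$, in Siegel modular forms of degree at least $2$ and of any level, and in their partial derivatives of all orders. If $R$ has neither zeros nor poles on the Siegel half space, then $R$ is a rational function of $\tau$. In particular, a non-constant polynomial in such forms and their derivatives takes every complex value.*

For modular curves, Theorem 1 recovers the result of [AEM]. The other earlier results known to us are of two kinds. Eterović–Herrero [EH], Eterović–Zhao [EZ] and Aslanyan [As] treat uniformization maps without derivatives. The papers [AK], [ES], [KU] allow translates by a dense subgroup such as $G(\mathbb Q)$, whereas $\Gamma$ is discrete.

Two questions are not addressed here. One is the solvability of the exceptional equations, which involve no derivatives and belong to the problem of [EZ]. The other is the case of higher codimension, so the full conjecture of [AK] with derivatives is not settled. When $\dim X=1$, however, $\Lambda$ has dimension one, and hypersurfaces are the only proper subvarieties expected to meet it.

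The proof goes as follows. We reduce to a curve in § 2. In § 3 we show that if an equation has too few solutions, its leading terms under large elements of $\Gamma$ have no zero on $\tilde X\times G^+$. Such a term is essentially a bounded map on the disc, and its boundary values show that it comes from $\beta$ (§ 4). In § 5 we prove that the whole equation is bounded by its leading term.

## § 2. Reduction to a curve

If $V$ does not dominate $X$, it is a union of fibres of $\mathcal P\to X$, and Theorem 1 holds because $\Gamma$ is Zariski dense in $G$. The remaining case follows from the next statement, on taking for $W$ the Zariski closure of $V\cap\Lambda$.

**Proposition 1.** *Let $V\subset\mathcal P$ be a hypersurface all of whose components dominate $X$. Suppose that $V\cap\Lambda$ lies in a Zariski closed set $W$ of codimension at least $2$ in $\mathcal P$. Then $V=\beta^{-1}(Z)$ for a hypersurface $Z\subset\check D$.*

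Both $V$ and $\beta^{-1}(Z)$ are determined by their fibres over general points of $X$. We may therefore shrink $X$ and pass to finite étale coverings, keeping $G$ and $\Gamma$ unchanged.

Let $C\subset X$ be a general linear curve section in a projective embedding. By the theorems of Bertini and Lefschetz, $\pi_1(C)\to\pi_1(X)$ is onto and the hypotheses hold over $C$. If the proposition is true for $C$, then $V_x=\beta^{-1}(Z_C)\cap\mathcal P_x$ for all $x\in C$. The set $Z_C$ is determined by any one of these fibres, and two general points of $X$ lie on such a curve. Hence $Z_C$ does not depend on $C$, and the proposition is true for $X$.

From now on, $X$ is an affine curve and $\tilde X$ is the unit disc. By Borel's monodromy theorem ([Sc], 4.5), we may assume that the local monodromies are unipotent. The torsor $\mathcal P$ is trivial over $\mathbb C(X)$, by Steinberg's theorem, and $G$ has finite Picard group. After shrinking $X$ again, $V$ is thus the zero set of a regular function $F$ on $\mathcal P$.

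For $x\in\tilde X$, put $F_x(g)=F([x,g])$. The functions $F_x$ lie in a finite-dimensional subspace
$$\mathcal E=\bigoplus_{\rho}\operatorname{End}(E_\rho)\subset\mathbb C[G],\qquad y(g)=\sum_\rho\operatorname{tr}\bigl(y_\rho\,\rho(g)\bigr)\quad\text{for } y=(y_\rho)\in\mathcal E.$$
Here $(\rho,E_\rho)$ runs over the irreducible representations for which the $\rho$-component of $F$ is not identically zero. We let $G$ act on $\mathcal E$ by $(g\cdot y)(g')=y(g^{-1}g')$. The holomorphic map $x\mapsto F_x$ then satisfies
$$F_{\delta x}=\delta\cdot F_x\qquad(\delta\in\pi_1(X)).\tag{1}$$
We call a map with this property *equivariant*.

At a puncture of $X$, let $q=e^{2\pi is}$ be a local coordinate and $\exp L$ the monodromy. The connection is regular, so the trivialization $[s,g]\mapsto(q,\exp(-sL)g)$ of $\mathcal P$ is meromorphic at $q=0$. Thus
$$F_s=\exp(sL)\cdot F^\flat(q),\tag{2}$$
where $F^\flat$ is $\mathcal E$-valued and meromorphic at $0$. We write $\operatorname{ord}F$ for the order of $F^\flat$ at $0$, and likewise for other maps of the form (2).

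## § 3. The leading terms of the equation

Fix an Iwasawa decomposition $G^+=KAN$, with closed Weyl chamber $A^+$. The compact group $K$ is connected. Each representation is given a $K$-invariant Hermitian norm for which $A$ is self-adjoint.

By a *cocharacter* we mean a real algebraic one-parameter subgroup $a$ such that $a(t)$ lies in the interior of $A^+$ for $t>1$. For a character $\lambda$ of $A$, we write $\lambda(a(t))=t^{\langle\lambda,a\rangle}$. We use standard properties of the o-minimal structures $\mathbb R_{\rm an}$ and $\mathbb R_{\rm an,exp}$ (cf. [DM]).

**Lemma 1.** *Let $a$ be a cocharacter, let $Y\subset G^+$ be a null set definable in $\mathbb R_{\rm an}$, and let $g,h\in G^+$. There are elements $\gamma_n=g_n\,a(t_n)\,h_n$ of $\Gamma\setminus Y$ with $g_n\to g$, $h_n\to h$ and $t_n\to\infty$.*

*Proof.* The set of triples $(g,h,u)$ with $0<u<1$ and $g\,a(1/u)\,h\in Y$ is definable, of dimension at most $2\dim G$. Its frontier has smaller dimension. So for a dense set of pairs $(g,h)$ there are arbitrarily small neighbourhoods $U\ni g$, $U'\ni h$ such that $U a(t)U'$ misses $Y$ for large $t$. It suffices to treat these pairs.

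Let $G^{\rm nc}$ be the product of the non-compact simple factors of $G^+$. The image of the lattice $\Gamma$ in the compact group $G^+/G^{\rm nc}$ is Zariski dense, hence dense. Therefore $G^{\rm nc}$ is ergodic on $\Gamma\backslash G^+$. Since $a(t)$ tends to infinity in each non-compact factor, the Howe–Moore theorem [HM] shows that it is mixing. Hence $U a(t)U'$ meets $\Gamma$ for all large $t$. ∎

Let $\lambda_\rho$ be the highest weight of $A$ on $E_\rho$, let $E_\rho^+$ be its weight space, and let $\pi_\rho$ be the orthogonal projection onto $E_\rho^+$. Write $\Sigma$ for the finite set of the $\lambda_\rho$. For $\lambda\in\Sigma$, put
$$\mathcal E_\lambda=\bigoplus_{\lambda_\rho=\lambda}\operatorname{Hom}(E_\rho,E_\rho^+)\subset\mathcal E .$$
This is a $G$-submodule, and its elements satisfy
$$y(gbn)=\lambda(b)\,y(g)\qquad(b\in A,\ n\in N).\tag{3}$$

For $h\in G^+$, define a $G$-linear map $R_\lambda:\mathcal E\to\mathcal E_\lambda$ by $R_\lambda y=(\pi_\rho\,\rho(h)\,y_\rho)_{\lambda_\rho=\lambda}$. Since each $\rho$ is irreducible, we can fix $h$ once and for all so that none of the equivariant maps
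$$f_\lambda:x\mapsto R_\lambda F_x\qquad(\lambda\in\Sigma)$$
vanishes identically.

For a cocharacter $a$, let $m$ be the maximum of $\langle\lambda,a\rangle$ on $\Sigma$, let $\Sigma_a$ be the subset where it is attained, and put $f_a=\sum_{\lambda\in\Sigma_a}f_\lambda$. As $t\to\infty$, the operator $t^{-m}\rho(a(t))$ tends to $\pi_\rho$ if $\lambda_\rho\in\Sigma_a$, and to $0$ otherwise. So for any sequence as in Lemma 1,
$$t_n^{-m}F_x(\gamma_n)\longrightarrow f_a(x)(g)\tag{4}$$
locally uniformly in $x$. Limits of this kind were used for $j$ in [EH] and [AEM].

**Lemma 2.** *We have $f_a(x)(g)\neq0$ for all $x\in\tilde X$ and $g\in G^+$.*

*Proof.* Fix $g$. If $f_a(\cdot)(g)$ vanished identically, then so would $f_a(\cdot)(\delta g)$ for every $\delta\in\Delta$. By Zariski density we would get $f_a=0$, which is false.

Let $B\subset\tilde X$ be a closed disc, and let $Y$ be the set of $g'\in G^+$ such that $[x,g']\in W$ for some $x\in B$. It is definable in $\mathbb R_{\rm an}$. Since $\dim W<\dim G$, it lies in a countable union of complex submanifolds of $G(\mathbb C)$ of positive codimension, so it is a null set in $G^+$.

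For $\gamma\in\Gamma\setminus Y$, the function $x\mapsto F_x(\gamma)$ has no zero in $B$, because $V\cap\Lambda\subset W$. By Lemma 1, (4) and Hurwitz's theorem, $f_a(\cdot)(g)$ has no zero inside $B$. ∎

**Lemma 3.** *At every puncture, $\operatorname{ord}f_a=\operatorname{ord}F$.*

*Proof.* The inequality $\ge$ is clear. Let $\mathcal H$ be the finite-dimensional space spanned by the coordinates of $s\mapsto F_s$. By (2), it is stable under $s\mapsto s+1$, which acts unipotently. Its elements have expansions $\varphi=\sum_\nu q^\nu p_\nu(s)$, where the $p_\nu$ are polynomials of bounded degree. Let $\operatorname{ord}\varphi$ be the least $\nu$ with $p_\nu\ne0$.

The Wronskian of $\mathcal H$ is a non-zero meromorphic function of $q$. So for small $\varepsilon$, the zeros of any $\varphi\in\mathcal H\setminus\{0\}$ in the region $|q|<\varepsilon$ have multiplicity less than $\dim\mathcal H$.

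*An upper bound for the number of zeros.* In the trivialization of § 2, put
$$I_g=\{(q,s):\ 0<|q|<\varepsilon,\ s\in\mathbb C,\ (q,\exp(-sL)g)\in W\},$$
where $q$ and $s$ are now independent variables. These sets are the fibres over $G(\mathbb C)$ of a complex analytic set of dimension at most $\dim W+1\le\dim G$. For small $\varepsilon$, this analytic set is definable in $\mathbb R_{\rm an}$. Hence the $g\in G^+$ with $I_g$ infinite form a definable null set, and the finite $I_g$ have bounded cardinality.

Outside a proper algebraic subset of $G$, the function $s\mapsto F_s(g)$ has order $\operatorname{ord}F$. Let $Y$ be the union of these two exceptional sets, and apply Lemma 1 with $g=1$. The functions
$$\varphi_n(s)=t_n^{-m}F_s(\gamma_n)$$
have order $\operatorname{ord}F$ and converge to $\varphi_\infty=f_a(\cdot)(1)\in\mathcal H$. Each zero $s$ of $\varphi_n$ with $|q|<\varepsilon$ gives a point $(e^{2\pi is},s)$ of $I_{\gamma_n}$. So the number of these zeros, counted with multiplicity, is bounded independently of $n$.

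*A lower bound.* Choose $y_0$ with $e^{-2\pi y_0}<\varepsilon$. Choose $\theta$ so that no $\varphi_n$ vanishes on the lines $\operatorname{Re}s\in\theta+\mathbb Z$. For an integer $\ell\geq1$, consider the half-strip
$$\theta<\operatorname{Re}s<\theta+\ell,\qquad \operatorname{Im}s>y_0 .$$
Suppose that $\varphi\in\mathcal H$ has no zero on its boundary, and let $2\pi w(\varphi)$ be the variation of $\arg\varphi$ along the bottom edge.

The restrictions of the elements of $\mathcal H$ to the left edge form a family definable in $\mathbb R_{\rm an,exp}$. Their real and imaginary parts therefore change sign a bounded number of times, and the variation of $\arg\varphi$ on that edge is bounded. The same bound holds on the right edge, since $\mathcal H$ is stable under integer translations. On a horizontal segment at height $y$, the variation tends to $2\pi\ell\operatorname{ord}\varphi$ as $y\to\infty$. So the number of zeros of $\varphi$ in the half-strip is
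$$w(\varphi)-\ell\operatorname{ord}\varphi+O(1),$$
uniformly in $\varphi$ and $\ell$.

By Lemma 2, $\varphi_\infty$ has no zero, and hence $w(\varphi_n)\to w(\varphi_\infty)$. For large $n$, the function $\varphi_n$ therefore has $\ell(\operatorname{ord}\varphi_\infty-\operatorname{ord}F)+O(1)$ zeros in the half-strip. Since $\ell$ is arbitrary, the upper bound gives $\operatorname{ord}f_a\le\operatorname{ord}\varphi_\infty\le\operatorname{ord}F$. ∎

## § 4. Bounded equivariant maps

The next lemma combines Fatou's theorem with Furstenberg's use of limits of projective transformations [Fu]. Boundary values of bounded functions also serve to prove rigidity in Mok's work [Mo]. A different approach to the zeros of period determinants, through Lyapunov exponents, is found in [EKMZ].

**Lemma 4.** *Let $E$ be a representation of $G$ and let $\varphi:\tilde X\to E$ be holomorphic. Suppose that $\|\varphi\|$ lies between two positive constants, that the image of $\varphi$ spans $E$, and that $[\varphi]:\tilde X\to\mathbb P(E)$ is equivariant. Then $E$ is irreducible, and $[\varphi]$ takes its values in the closed orbit of $G(\mathbb C)$ in $\mathbb P(E)$.*

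*Proof.* At almost every point $\zeta$ of the unit circle, $\varphi$ has a non-tangential limit $\varphi^*(\zeta)\ne0$. The Fuchsian group $\pi_1(X)$ has finite covolume. So, unless $\zeta$ is one of its countably many cusps, there are $\delta_n\in\pi_1(X)$ such that $\delta_nx\to\zeta$ non-tangentially for every $x$.

Passing to a subsequence, we may assume that $\delta_n/\|\delta_n\|$ tends to some $T\neq0$ in $\operatorname{End}E$. Since $\delta_n\varphi(x)$ is proportional to $\varphi(\delta_nx)$, we get $T\varphi(x)\in\mathbb C\varphi^*(\zeta)$ for all $x$. Hence
$$T(E)=\mathbb C\,\varphi^*(\zeta).$$

Write $E=\bigoplus E_i$ with $E_i$ irreducible. The operator $T$ preserves each $E_i$ and has rank one, so $\varphi^*(\zeta)$ lies in some $E_i$. One index $i$ occurs for a set of $\zeta$ of positive measure. By the theorem of F. and M. Riesz, a bounded holomorphic function whose boundary values vanish on such a set is zero. Therefore $E=E_i$.

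Now write $\delta_n=k_nb_nk_n'$ with $k_n,k_n'\in K$ and $b_n\in A^+$. We may assume that $k_n\to k$ and that $k'_n$ converges. The operator $b_n/\|b_n\|$ is the identity on the highest weight space $E^+$ of $A$, so $T(E)\supset kE^+$. Thus $E^+$ is a line, necessarily a highest weight line for $G(\mathbb C)$, and $[\varphi^*(\zeta)]=kE^+$ lies in the closed orbit. The homogeneous equations of this orbit vanish on $\varphi^*$ almost everywhere, hence on $\varphi$. ∎

Fix $\lambda\in\Sigma$. For $g\in G^+$, write $g^{-1}=kbk'$ with $k,k'\in K$ and $b\in A^+$, and put $|g|=\lambda(b)\geq1$. This is the operator norm of $g$ on $\mathcal E_\lambda$, and on each of its non-zero submodules.

By (3), $(g\cdot y)(k'^{-1})=\lambda(b)\,y(k)$ for $y\in\mathcal E_\lambda$. So if $y$ has no zero on $K$, there is a constant $c(y)>0$ with
$$\|g\cdot y\|\ge c(y)\,|g|\qquad(g\in G^+).\tag{5}$$

**Lemma 5.** *Let $f:\tilde X\to\mathcal E_\lambda$ be holomorphic and equivariant, with $f(x)(g)\ne0$ for all $x\in\tilde X$, $g\in G^+$. Let $E$ be the span of its image.*

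(i) *There is a holomorphic function $u$ on $\tilde X$ such that $\|e^{u}f\|$ lies between two positive constants. The module $E$ is irreducible, and $[f]$ takes its values in the closed orbit $\mathcal O\subset\mathbb P(E)$.*

(ii) *The image of $[f]$ lies in an open $G^+$-orbit $D_f\subset\mathcal O$, which contains a $K$-fixed point $[y_0]$ and is a Hermitian symmetric domain, possibly a point.*

(iii) *There is a $G$-equivariant morphism $\operatorname{pr}:\check D\to\mathcal O$ with $g^{-1}[f(x)]=\operatorname{pr}\beta([x,g])$.*

*Proof.* (i) By (3), a non-zero $y\in\mathcal E_\lambda$ does not vanish identically on $K$. We claim that
$$\int_K\log|y(k)|\,dk=\log\|y\|+O(1)\qquad(y\in\mathcal E_\lambda\setminus\{0\}),$$
where $dk$ is the Haar probability measure. We may assume $\|y\|=1$, and only the lower bound needs proof. By Weierstrass preparation, near any pair $(y,k)$ the function $y(k)$ is a unit times a monic polynomial in a suitable real coordinate on $K$. On a fixed interval, the integral of $\log|p|$ is bounded below as $p$ runs over monic polynomials of given degree. The claim follows by compactness.

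The function $x\mapsto\int_K\log|f(x)(k)|\,dk$ is harmonic on the disc, so it equals $-\operatorname{Re}u$ with $u$ holomorphic. The space $E$ is stable under $\Delta$, hence under $G$. Lemma 4 now applies to $e^uf$.

(ii) Let $\Omega$ be the set of $[y]\in\mathcal O$ such that $y$ has no zero on $G^+$, or equivalently on $K$. It is open and $G^+$-stable, and it contains the image of $[f]$. It lies in the affine chart $y(1)\ne0$.

We use two theorems of Wolf ([W], §§ 2 and 5): the group $G^+$ has finitely many orbits on the flag variety $\mathcal O$, and each open orbit contains a $K$-orbit which is a complex submanifold. Inside $\Omega$, such a compact connected submanifold is a point. So $\Omega$ contains open orbits, and each of them contains a $K$-fixed point.

Let $G_1$ and $K_1$ be the images of $G^+$ and $K$ in $\operatorname{PGL}(E)$. If $g\cdot y=\mu y$ with $[y]\in\Omega$, then (5), applied to $g$ and $g^{-1}$, gives $|g|\,|g^{-1}|\le c(y)^{-2}$. Hence every point of $\Omega$ has compact stabilizer in $G_1$. As $K_1$ is a maximal compact subgroup, the open orbits in $\Omega$ are isomorphic to $G_1/K_1$, and no orbit in $\Omega$ has smaller dimension.

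Thus all orbits in $\Omega$ are open, and the connected set $[f](\tilde X)$ lies in one of them. This orbit is a symmetric space with an invariant complex structure, that is, a Hermitian symmetric domain, and $\mathcal O$ is its compact dual.

(iii) Let $\mathfrak g'$ be a simple ideal of $\mathfrak g$ acting non-trivially on $E$. By (ii) it is of Hermitian type, so $\mathfrak g'_{\mathbb C}$ is simple. Each point of $D_f$ defines on $\mathfrak g'$ a Hodge structure with types $(-1,1),(0,0),(1,-1)$, whose $\operatorname{Fil}^0$ is the isotropy algebra of the point. Pulling back by $[f]$, we obtain a polarized variation on the local system $\mathfrak g'$ over $X$.

This local system is irreducible over $\mathbb C$. By Deligne ([D2], 1.13), an irreducible local system on a smooth variety underlies at most one polarizable complex variation of Hodge structure, up to a shift of the indices. Our variation and the one induced by $\mathbb V$ are both real of weight $0$, so they coincide.

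Hence $\mathfrak g'\subset\mathfrak h$, and the $\mathfrak g'$-components of $[f(x)]$ and $\beta([x,1])$ agree. We take for $\operatorname{pr}$ the projection onto these factors. ∎

## § 5. Proof of Theorem 1

We prove Proposition 1 in three steps.

**Step 1.** *There is a weight $\lambda\in\Sigma$ such that $\lambda'\le\lambda$ on $A^+$ for all $\lambda'\in\Sigma$.*

The function $a\mapsto\max_{\lambda\in\Sigma}\langle\lambda,a\rangle$ divides the open Weyl chamber into finitely many rational polyhedral cones. On the interior of each cone of full dimension, $\Sigma_a$ is a single weight. We must show that this weight is the same for all of them.

By Lemma 2, for any cocharacter $a$ the function $k\mapsto f_a(x_0)(k)$ maps $K$ to $\mathbb C^*$, where $x_0\in\tilde X$ is a base point. Let $[a]$ be its homotopy class. Let $a'$ be interior to a full-dimensional cone whose closure contains $a$, so that $\Sigma_{a'}=\{\lambda\}\subset\Sigma_a$. By (3),
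$$t^{-\langle\lambda,a'\rangle}f_a(x_0)\bigl(k\,a'(t)\bigr)\longrightarrow f_\lambda(x_0)(k)\qquad(t\to\infty),$$
and none of these functions vanishes. Hence $[a']=[a]$. Taking $a$ on the walls between adjacent cones, we see that this class is the same for all cones.

If $\Sigma_a=\{\lambda\}$, Lemma 5 applies to $f=f_\lambda$. Moving $[f(x_0)]$ to $[y_0]$ inside $D_f$ shows that $[a]$ is the class of
$$k\mapsto y_0(k)=\vartheta(k)^{-1}y_0(1),$$
where $\vartheta$ is the character by which $K$ acts on $y_0$. Homotopic characters of a connected compact Lie group are equal, so $\vartheta$ does not depend on the cone.

Finally, $\vartheta$ determines the irreducible module $E$. Indeed, each simple factor of $G^+$ acting non-trivially on $E$ is Hermitian, so it has a Cartan subgroup inside $K$. As $[y_0]\in\mathcal O$, the restriction of $\vartheta$ to this subgroup is a non-zero extremal weight of $E$. On the other factors $\vartheta$ is trivial. Since $E$ is dual to some $E_\rho$ with $\lambda_\rho=\lambda$, the weight $\lambda$ does not depend on the cone either.

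We keep this $\lambda$, put $f=f_\lambda$, and use the notation of Lemma 5. By Step 1, the operator norm of $g\in G^+$ on the whole of $\mathcal E$ is $|g|$.

**Step 2.** *The map $x\mapsto e^{u(x)}F_x$ is bounded on $\tilde X$.*

Write $[f(x)]=g_x[y_0]$ with $g_x\in G^+$. For $\delta\in\pi_1(X)$, (1) gives $\|F_{\delta x}\|\le|\delta|\,\|F_x\|$. Applying (5) to $y_0$ and $\delta g_x$, we get
$$\|f(\delta x)\|\ge c\,\frac{|\delta|}{|g_x|\,|g_x^{-1}|}\,\|f(x)\|$$
with a constant $c>0$. Since $\|e^uf\|$ is bounded, it follows that
$$\sup_{\delta}\ \bigl\|e^{u(\delta x)}F_{\delta x}\bigr\|\le C\,|g_x|\,|g_x^{-1}|\,\frac{\|F_x\|}{\|f(x)\|}.\tag{6}$$
The right-hand side is locally bounded. The upper semicontinuous regularization of the logarithm of the left-hand side is therefore a subharmonic function $v$ on $X$.

Consider a puncture, and let $0\le\operatorname{Re}s\le1$, $\operatorname{Im}s\to\infty$. By (2) and Lemma 3, $\|F_s\|/\|f(s)\|$ is bounded by a power of $\operatorname{Im}s$. By the Schwarz lemma, the distance in $D_f$ from $[y_0]$ to $[f(s)]$ is $O(\log\operatorname{Im}s)$. So $|g_s|$ and $|g_s^{-1}|$ are also bounded by powers of $\operatorname{Im}s$.

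Thus (6) gives $v\le C'\log\log(1/|q|)$ near the puncture. A subharmonic function with this growth is bounded above near $q=0$. Hence $v$ is bounded above on $X$.

**Step 3.** *We have $V=\beta^{-1}(Z)$.*

Since $f=R_\lambda F$, the norm of $e^uF$ is also bounded below. By Lemma 4, the span $E'$ of the $F_x$ is an irreducible $G$-module. So $R_\lambda$ maps $E'$ isomorphically onto $E$. Let $J:E\to E'$ be the inverse, and define a linear form on $E$ by $\eta(y)=(Jy)(1)$. Then $F_x=Jf(x)$, and
$$F([x,g])=(g^{-1}\cdot F_x)(1)=\eta\bigl(g^{-1}\cdot f(x)\bigr).$$
By Lemma 5 (iii), $V=\beta^{-1}(Z)$ with $Z=\operatorname{pr}^{-1}\{\eta=0\}$. This proves Proposition 1, and with it Theorem 1. ∎

## § 6. Zeros and poles in the Picard–Vessiot field

We return to a base $X$ of any dimension, and take $\Gamma=\Delta$. Let $R\ne0$ be a rational function on $\mathcal P$, and let $V$ be a component of its divisor which is not of the form $\beta^{-1}(Z)$. By Theorem 1, some point $\iota(x)$ lies on $V$ and on no other component. At that point, either $R$ or $1/R$ is regular and vanishes. Therefore:

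$(*)$ *if $V$ is a zero (respectively a pole) of $R$, then $R\circ\iota$ has a zero (respectively a pole) on $\tilde X$.*

*Proof of Theorem 2.* Here $(*)$ applies to every component. If $R\circ\iota$ is holomorphic, then $R$ has no pole on the smooth variety $\mathcal P$, so it is regular. If $R\circ\iota$ also has no zero, then $R$ is invertible. It is then constant on the fibres of $\mathcal P\to X$, because $G$ is semisimple. ∎

*Remark.* Theorem 2 applies to the universal family of smooth hypersurfaces of odd dimension $n\ge3$ and degree $d\ge n+2$, for instance to quintic threefolds. The monodromy group has finite index in the integral symplectic group [Be]. The algebra $\mathfrak g$ is simple and has a non-zero component of type $(n,-n)$, so $\mathfrak h=0$. Thus any quotient of polynomials in the periods which is holomorphic on $\tilde X$ is itself a polynomial in the periods.

*Proof of Theorem 3.* Take for $X$ the quotient of the Siegel half space by a sufficiently small congruence subgroup, and for $\mathbb V$ the first cohomology of the universal abelian scheme. The field $\Phi$ contains $\tau$ and the modular forms. By Bertrand and Zudilin ([BZ], Proposition 2), it is stable under the derivations $\partial/\partial\tau_{jl}$. So $R$ comes from a rational function on $\mathcal P$. By $(*)$, its divisor is supported on $\beta^{-1}(Z)$ for some proper closed subset $Z\subset\check D$.

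For $z\notin Z$, the fibre $\beta^{-1}(z)$ is a principal bundle over $X$ under a Siegel parabolic subgroup, and $R$ is invertible on it. An invertible regular function on a connected algebraic group is a constant times a character. So the restriction of $R$ is a nowhere vanishing section of a power of the determinant of the Hodge bundle, that is, a modular form without zeros.

In degree at least $2$, Koecher's principle applies to this form and to its inverse. The weight is therefore $0$ and the form is constant. Hence $R$ is constant on the general fibre of $\beta$, which means that $R\in\mathbb C(\tau)$.

Finally, suppose that a polynomial $P$ in modular forms and their derivatives omits a value $c$. Then $P-c$ is a rational function of $\tau$. It is invariant under a lattice of translations, so it is constant. ∎
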